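\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\newtheorem{Corx}[Thx]{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Prop]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\af}{\mathcal{A}_{\mathcal{F}}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\UE}{\mathrm{UE}}
\newcommand{\Erg}{\mathrm{Erg}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{On the correlation of a bounded sequence\\ with uniquely ergodic systems}
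\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'orska, Lema\'nczyk and de la Rue characterized the bounded sequences orthogonal to all uniquely ergodic systems through the self-joinings of their Furstenberg systems. We compute the largest correlation of an arbitrary bounded sequence with a uniquely ergodic one. The formula uses only optimal matchings between finite windows of the sequence, and it holds for Ces\`aro and for logarithmic averages. Two windows suffice to decide orthogonality, with optimal bounds. The formula contains one supremum over functions $\N\to\N$. We show that this is unavoidable: the orthogonal sequences form a complete coanalytic set. We also prove a conjecture of the same authors on characteristic classes and answer their question on multipliers.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and notation}
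A \emph{system} $(X,\mu,T)$ is an automorphism of a standard Borel probability space. We write $\ci_T$ for its sigma-algebra of invariant sets, $L^2_0(\mu)$ for the functions of mean zero, and $J(\mu,\nu)$ for its joinings with a system $(Z,\nu,R)$. Disjointness is denoted by $T\perp R$. The class of ergodic systems is $\Erg$, and $\UE$ is the class of uniquely ergodic homeomorphisms of compact metric spaces. The minimal members of $\UE$ are called \emph{strictly ergodic}.

Let $\D$ be the closed unit disc, $S$ the left shift on $\Omega:=\D^{\Z}$, and $\pi_0(x):=x(0)$. We view a sequence $u:\N\to\D$ as a point of $\Omega$ by padding it with zeros. Set
\[
\E_{n\le N}\,a(n):=\sum_{n\le N}w_na(n)\Big/\sum_{n\le N}w_n ,
\]
where either $w_n=1$ (Ces\`aro averages) or $w_n=1/n$ (logarithmic averages). All our results hold for both choices. The limit points of the measures $\kappa_N:=\E_{n\le N}\,\delta_{S^nu}$ are $S$-invariant and form a compact set $V(u)$. They define the \emph{Furstenberg systems} of $u$.

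\subsection{The problem and earlier work}
Define
\[
\cor(u):=\sup\ \limsup_{N\to\infty}\Big|\E_{n\le N}\,u(n)\ov{g(R^nz)}\Big| .
\]
The supremum is over all $(Z,R)\in\UE$, $z\in Z$ and $g\in C(Z)$ with $\int g\,d\nu=0$ and $\int|g|^2d\nu\le1$, where $\nu$ is the invariant measure. \emph{Boshernitzan's problem} asks for a description of the set $\UE^\perp$ of bounded sequences with $\cor(u)=0$.

For finitely valued sequences, Conze, Downarowicz and Serafin \cite{CDS} reduced the problem to one about invariant measures. G\'orska, Lema\'nczyk and de la Rue \cite[Theorem C, Proposition D]{GLR} then solved it in terms of joinings. Their condition concerns every Furstenberg system, and every self-joining of it under which the two copies of $\ci_S$ are independent. They also characterized the systems disjoint from $\Erg$, a result extended to countable groups by Glasner and Weiss \cite{GW}. The opposite extreme, systems whose ergodic components have a common extension, is studied in \cite{ADKL}.

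The criterion of \cite{GLR} is qualitative. Its combinatorial translation ranges over sequences of permutations of growing intervals, subject to asymptotic side conditions, and was obtained only for Ces\`aro averages \cite[Sections 5.7 and 8.4]{GLR}. One would like to know the number $\cor(u)$ itself, in terms of finite sums of values of $u$, and ideally through ordinary limits. Our main result, Theorem~\ref{t:C}, is an exact formula in terms of such sums. Theorem~\ref{t:D} shows that ordinary limits cannot suffice.

\subsection{Results in ergodic theory}
For a system $(X,\mu,T)$ and $f\in L^2(\mu)$, let
\[
\alpha(f):=\sup\Big|\int f\ot\ov g\,d\rho\Big| ,
\]
where $(Z,\nu,R)$ is ergodic, $\rho\in J(\mu,\nu)$, $g\in L^2_0(\nu)$ and $\|g\|_2\le1$. Let $\Lambda_r$ be the set of $r$-fold self-joinings of $T$ under which the $r$ copies of $\ci_T$ are independent. For $r\ge2$, put
\[
\beta_r(f):=\max_{\lambda\in\Lambda_r}\frac1{r(r-1)}\sum_{i\ne j}\int f(x_i)\ov{f(x_j)}\,d\lambda-\Big|\int f\,d\mu\Big|^2 .
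\]

\begin{Thx}\label{t:A}
The sequence $(\beta_r(f))$ is non-increasing and converges to $\alpha(f)^2$. Moreover, $\beta_2(f)\le\alpha(f)\,\|f-\int f\,d\mu\|_2$.
\end{Thx}
(See Section~\ref{s:A} for the proof.) The case $\alpha(f)=0$ is a form of \cite[Theorem C]{GLR}.

A \emph{characteristic class} $\cf$ is a class of systems closed under factors and countable joinings. Every system $(X,\mu,T)$ has a largest factor in $\cf$, denoted by $\af(\mu)$.

\begin{Thx}\label{t:B}
Let $\cf$ be any characteristic class and let $\mu=\int\eta\,dP(\eta)$ be the ergodic decomposition of $(X,\mu,T)$. Then $T\perp\cf\cap\Erg$ if and only if $\af(\eta)\perp\af(\eta')$ for $P\ot P$-a.a.\ $(\eta,\eta')$.
\end{Thx}
(See Section~\ref{s:B} for the proof.) This is proved in \cite{GLR} for the class of all systems and for the zero entropy class. It is conjectured in \cite[Section 6.1]{GLR} for the classes in which membership is decided by the ergodic components. We need neither this assumption nor any measurability of $\cf$.

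\subsection{A finitary solution of Boshernitzan's problem}
Choose $r$ positions $n_1,\dots,n_r\le N$ independently. After each of them, list $L$ consecutive, overlapping blocks of $u$ of length $H$. Then match the $r$ lists so as to maximize the mean correlation. This gives the real number
\begin{multline*}
B_r(N,H,L):=-\big|\E_{n\le N}\,u(n)\big|^2+\E_{n_1\le N}\cdots\E_{n_r\le N}\max_{\sigma_1,\dots,\sigma_r\in\Sym(L)}\\
\frac1{r(r-1)LH}\sum_{i\ne j}\sum_{l\le L}\sum_{h\le H}u\big(n_i+\sigma_i(l)+h\big)\,\ov{u\big(n_j+\sigma_j(l)+h\big)} ,
\end{multline*}
where $\Sym(L)$ is the group of permutations of $\{1,\dots,L\}$. Taking either $r=2$ or $r=H$, define
\begin{align*}
b(u)&:=\sup_{F:\N\to\N}\ \lim_{K\to\infty}\ \limsup_{N\to\infty}\ \min_{2\le H\le K}B_2\big(N,H,F(H)\big),\\
b_\infty(u)&:=\sup_{F:\N\to\N}\ \lim_{K\to\infty}\ \limsup_{N\to\infty}\ \min_{2\le H\le K}B_H\big(N,H,F(H)\big).
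\end{align*}
This arrangement of quantifiers is familiar from metastable convergence \cite{Ta}.

\begin{Thx}\label{t:C}
Let $u:\N\to\D$ be arbitrary.
\begin{enumerate}
\item[(i)] $\cor(u)^2=b_\infty(u)$. The value of $\cor(u)$ is unchanged if only strictly ergodic systems are allowed in its definition.
\item[(ii)] $\cor(u)^2\le b(u)\le\cor(u)$. In particular, $u\in\UE^\perp$ if and only if for every $\vep>0$ and every $F:\N\to\N$ there is $K$ such that
\[
\min_{2\le H\le K}B_2\big(N,H,F(H)\big)<\vep\quad\text{for all large }N .
\]
\item[(iii)] Both bounds in (ii) are optimal among $\pm1$-valued sequences. The first is attained for every value of $\cor(u)\in[0,1]$. The second is attained up to an absolute constant for arbitrarily small positive values of $\cor(u)$.
\end{enumerate}
\end{Thx}
(See Section~\ref{s:C} for the proof.) If $u$ is generic, that is, if $V(u)$ is a single measure, the proof gives simply
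\[
\cor(u)^2=\lim_{H\to\infty}\lim_{L\to\infty}\lim_{N\to\infty}B_H(N,H,L).
\]
No formula of this simpler kind holds in general, even approximately.

\begin{Thx}\label{t:D}
There is a continuous map $\tau\mapsto u_\tau$ from the space of trees on $\N$ to $\{-1,1\}^{\N}$ such that $\cor(u_\tau)=0$ if $\tau$ is well-founded, and $\cor(u_\tau)=1$ otherwise. Hence $\UE^\perp\cap\{-1,1\}^{\N}$ is complete coanalytic, and every Borel set containing it also contains a sequence with $\cor(u)=1$.
\end{Thx}
(See Section~\ref{s:D} for the proof.) So no condition built from finite sums by countably many limits, suprema and infima characterizes $\UE^\perp$. In particular, $F$ in Theorem~\ref{t:C}(ii) cannot be restricted to any countable family.

\subsection{An application}
A bounded sequence $v$ is \emph{mean slowly varying} if $\E_{n\le N}|v(n+1)-v(n)|\to0$. It is a \emph{multiplier} if $uv\in\UE^\perp$ for all $u\in\UE^\perp$.

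\begin{Corx}\label{t:E}
The multipliers are exactly the mean slowly varying sequences.
\end{Corx}
(See Section~\ref{s:E} for the proof.) That mean slowly varying sequences are multipliers is \cite[Corollary I]{GLR}. The converse is asked in \cite[Section 5.5]{GLR}. The analogous result for systems is due to Berk, G\'orska and de la Rue \cite{BGR}.

We do not settle the question of \cite[Section 5.2]{GLR} on non-pretentious multiplicative functions. In particular, we do not prove that the Liouville function lies outside $\UE^\perp$.

\section{Preparatory material}
\subsection{Quoted results}
The couplings of countably many copies of $\mu$ form a compact metrizable space, on which $\lambda\mapsto\int f_1(x_1)\cdots f_k(x_k)\,d\lambda$ is continuous for bounded measurable $f_i$. Thus invariance, and independence of the copies of $\ci_T$, are closed conditions. By approximation, $\lambda\mapsto\int f(x_i)\ov{f(x_j)}\,d\lambda$ is continuous for $f\in L^2(\mu)$. We also use the following facts.
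\begin{enumerate}
\item[(F1)] (Jewett--Krieger, see \cite{DGS}.) Every ergodic system has a zero-dimensional uniquely ergodic model.
\item[(F2)] (Weiss, see \cite[Theorem 1.6]{CDS}.) Let $a$ be a sequence over a finite complex alphabet which is Ces\`aro generic for an ergodic measure. For each $\delta>0$ there is a strictly ergodic sequence $a'$ over that alphabet with $\limsup_N\frac1N\sum_{n\le N}|a(n)-a'(n)|<\delta$.
\item[(F3)] \cite[Theorem 18.18]{Ke} A Borel subset of a product of two Polish spaces whose sections are non-empty and compact contains the graph of a Borel map.
\item[(F4)] \cite[Theorem 2.13]{GLR} If $(Z,\nu,R)\in\cf$, $\rho\in J(\mu,\nu)$ and $f\in L^2(\mu)$, then $f$ and $\E_\mu[f\,|\,\af(\mu)]$ have the same conditional expectation given $Z$.
\item[(F5)] \cite[Lemma 3.7]{GLR} If $T\perp R$ with $R$ ergodic, then almost every ergodic component of $T$ is disjoint from $R$.
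\end{enumerate}

\subsection{Two lemmas on $\alpha$}
\begin{Lemma}\label{l:indep}
Let $\rho$ be a joining of $(X,\mu,T)$ with any system $(Z,\nu,R)$ under which $\ci_T$ and $\ci_R$ are independent. Then $|\int f\ot\ov g\,d\rho|\le\alpha(f)\|g\|_2$ for all $f\in L^2_0(\mu)$ and $g\in L^2(\nu)$.
\end{Lemma}
\begin{proof}
Disintegrate $\rho=\int\rho_t\,dQ(t)$ over $\ci_R$. The measures $\rho_t$ are invariant, and their marginals $\nu_t$ on $Z$ are ergodic. For bounded $\psi$ on $X$ and bounded invariant $h$ on $Z$, the mean ergodic theorem and independence give
\[
\int\psi\ot h\,d\rho=\int\E_\mu[\psi\,|\,\ci_T]\ot h\,d\rho=\int\psi\,d\mu\int h\,d\nu .
\]
Hence $\rho_t\in J(\mu,\nu_t)$ for a.a.\ $t$. As $f$ has mean zero, subtracting $\int g\,d\nu_t$ from $g$ shows that $|\int f\ot\ov g\,d\rho_t|\le\alpha(f)\|g\|_{L^2(\nu_t)}$. Integrate in $t$ and use the Cauchy--Schwarz inequality.
\end{proof}

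\begin{Lemma}\label{l:local}
Let $f\in L^2(\mu)$ satisfy $\alpha(f)=0$, and let $(Z,\nu,R)$ be ergodic. Let $\rho$ be a finite $T\times R$-invariant measure whose marginals satisfy $\rho_X\le\mu$ and $\rho_Z\ll\nu$. Then $\int f\ot\ov g\,d\rho=0$ for all $g\in L^2_0(\nu)$.
\end{Lemma}
\begin{proof}
By ergodicity, $\rho_Z$ is a multiple of $\nu$. So $\rho+(\mu-\rho_X)\ot\nu$ is a joining of $\mu$ and $\nu$, and its second term contributes nothing to the integral.
\end{proof}

\section{Correlation with ergodic systems}\label{s:A}
We prove Theorem~\ref{t:A}. The relative product in the first step is the device used in \cite{GLR}. The last step is a de Finetti argument, in the spirit of \cite{LPT}. Adding a constant to $f$ changes neither $\alpha(f)$ nor $\beta_r(f)$, so we assume that $\int f\,d\mu=0$.

\subsection{The bounds on $\beta_r$}
Let $\rho\in J(\mu,\nu)$ with $(Z,\nu,R)$ ergodic. Take $r$ copies of $\rho$ which are relatively independent over $Z$, and let $\lambda$ be their projection to $X^r$. If $\psi$ is $T$-invariant, then $\E_\rho[\psi\,|\,Z]$ is $R$-invariant, hence constant. It follows that $\lambda\in\Lambda_r$. For $i\ne j$ we have $\int f(x_i)\ov{f(x_j)}\,d\lambda=\|\E_\rho[f\,|\,Z]\|_2^2$. Therefore $\beta_r(f)\ge\alpha(f)^2$.

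Lemma~\ref{l:indep}, applied with $R=T$, $g=f$ and $\rho\in\Lambda_2$, gives $\beta_2(f)\le\alpha(f)\|f\|_2$.

\subsection{The limit of $\beta_r$}
The set $\Lambda_r$ is compact, convex and stable under permutations of coordinates. So the maximum defining $\beta_r(f)$ is attained at a symmetric $\lambda_r$. Projecting $\lambda_{r+1}$ to $X^r$ shows that $\beta_{r+1}(f)\le\beta_r(f)$. Let $\beta$ be the limit of this sequence.

Extend each $\lambda_r$ to $X^{\N}$ by independent coordinates, and let $\lambda$ be a limit point. It is an exchangeable self-joining under which the copies of $\ci_T$ are independent, and $\int f(x_i)\ov{f(x_j)}\,d\lambda=\beta$ for $i\ne j$. The averages $g_r:=\frac1r\sum_{i\le r}f(x_i)$ satisfy
\[
\langle g_r,g_s\rangle=\beta+\frac{\|f\|_2^2-\beta}{\max(r,s)} .
\]
So they converge in $L^2(\lambda)$ to some $g$ with $\|g\|_2^2=\beta$.

Let $Z$ be the factor of $(X^{\N},\lambda)$ formed by the sets invariant under all finite permutations of coordinates. Then $g$ is $Z$-measurable. By exchangeability,
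\[
\E_\lambda[\psi(x_1)\,|\,Z]=\E_\lambda\Big[\frac1r\sum_{i\le r}\psi(x_i)\,\Big|\,Z\Big]\qquad(\psi\in L^2(\mu),\ r\ge1).
\]
For $\psi=f$, this gives $\E_\lambda[f(x_1)\,|\,Z]=g$. If $\psi\in L^2_0(\mu)$ is invariant, the average on the right has norm $\|\psi\|_2/\sqrt r$, so $\E_\lambda[\psi(x_1)\,|\,Z]=0$. Thus $Z$ is independent of the first copy of $\ci_T$, and Lemma~\ref{l:indep} applies to the joining of $x_1$ with $Z$. It yields
\[
\|g\|_2^2=\langle f(x_1),g\rangle\le\alpha(f)\|g\|_2 ,
\]
that is, $\beta\le\alpha(f)^2$. \qed

\section{Correlation with uniquely ergodic systems}\label{s:C}
For an $S$-invariant probability measure $\kappa$ on $\Omega$, write $\alpha(\kappa)$ and $\beta_r(\kappa)$ for $\alpha(\pi_0)$ and $\beta_r(\pi_0)$ computed in $(\Omega,\kappa,S)$.

\subsection{Passing to Furstenberg systems}
The next proposition is a quantitative version of \cite[Proposition D]{GLR}. The method of concatenating long pieces of orbits comes from \cite{ALR,CDS,KKLR}.

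\begin{Prop}\label{p:cor}
We have $\cor(u)=\sup_{\kappa\in V(u)}\alpha(\kappa)$, and strictly ergodic systems suffice to compute $\cor(u)$.
\end{Prop}
\begin{proof}
If $(Z,R)\in\UE$, every limit point of $\E_{n\le N}\,\delta_{(S^nu,R^nz)}$ is a joining of some $\kappa\in V(u)$ with the ergodic measure $\nu$. This proves the inequality $\le$.

Conversely, let $\kappa=\lim_k\kappa_{N_k}$ and $0<c<\alpha(\kappa)$. Choose an ergodic $(Z,\nu,R)$, $\rho\in J(\kappa,\nu)$ and $g\in L^2_0(\nu)$ with $\|g\|_2\le1$ and $\re\int\pi_0\ot\ov g\,d\rho>c$. By (F1) and approximation, we may assume that $(Z,R)\in\UE$ and that $g$ is continuous and finitely valued. The function
\[
\Phi_L(x):=\max_{z\in Z}\ \re\frac1L\sum_{l\le L}x(l)\ov{g(R^lz)}
\]
is continuous on $\Omega$. Since $\rho$ is invariant, $\int\Phi_L\,d\kappa>c$.

Call a word $(g(R^lz))_{l\le\ell}$ a \emph{piece}. We build a concatenation of pieces $a$ in stages $L=1,2,\dots$, starting from any piece. Suppose that $a$ is defined on $[1,M]$ before stage $L$. For $0\le t<L$, define an infinite extension $a_t$ as follows. Prolong the last piece by $t$ symbols. Then fill each interval $(n,n+L]$, for $n=M+t,\ M+t+L,\dots$, with a piece realizing $\Phi_L(S^nu)$.

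Each $n\ge M$ occurs for exactly one $t$. Since $\sum|w_{n+1}-w_n|<\infty$ and $\sum w_n=\infty$, we get
\[
\frac1L\sum_{t<L}\re\E_{n\le N}\,u(n)\ov{a_t(n)}=\E_{n\le N}\,\Phi_L(S^nu)+o(1)\qquad(N\to\infty).
\]
Hence there are $t$ and $N=N_k>M+L$ with $\re\E_{n\le N}\,u(n)\ov{a_t(n)}>c$. Keep $a_t$ up to the end of the piece containing $N$, and pass to the next stage.

The resulting sequence satisfies $\limsup_N\re\E_{n\le N}\,u(n)\ov{a(n)}\ge c$. The lengths of its pieces tend to infinity and $R$ is uniquely ergodic. So $a$ is generic for the distribution of the ergodic process $(g\circ R^n)$.

Take $a'$ from (F2). By partial summation, $\limsup_N\E_{n\le N}|a(n)-a'(n)|<\delta$ for both kinds of averages. The mean of $a'$ is $O(\delta)$ and its quadratic mean is at most $1+O(\delta)$. Center and normalize $a'$, and pass to the natural extension of its orbit closure. This gives an admissible strictly ergodic test sequence whose correlation with $u$ is at least $c-O(\delta)$.
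\end{proof}

\subsection{From joinings to matchings}
On $\Omega^r$, consider the real continuous function
\[
c_{r,H}(x^1,\dots,x^r):=\frac1{r(r-1)H}\sum_{i\ne j}\sum_{h\le H}x^i(h)\ov{x^j(h)} ,
\]
which is bounded by $1$. For probability measures $p_1,\dots,p_r$ on $\Omega$, let $W_{r,H}(p_1,\dots,p_r)$ be the maximum of $\int c_{r,H}\,d\lambda$ over all their couplings $\lambda$. The function $W_{r,H}$ is concave and upper semicontinuous. If $\kappa=\int\eta\,dP(\eta)$ is the ergodic decomposition of an invariant measure, put
\[
\beta_{r,H}(\kappa):=\int W_{r,H}\,dP^{\ot r}-\Big|\int\pi_0\,d\kappa\Big|^2 .
\]
The next two lemmas adapt known facts about optimal joinings of two processes \cite{GNS,OMN} to several random ergodic components.

\begin{Lemma}\label{l:H}
We have $\beta_r(\kappa)\le\beta_{r,H}(\kappa)$ and $\lim_{H}\beta_{r,H}(\kappa)=\beta_r(\kappa)$. Moreover, $\beta_{r+1,H}(\kappa)\le\beta_{r,H}(\kappa)$.
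\end{Lemma}
\begin{proof}
Let $\lambda\in\Lambda_r$. The ergodic components $(\eta_1,\dots,\eta_r)$ of the $r$ coordinates have law $P^{\ot r}$. Given them, the conditional measure of $\lambda$ is invariant, and its $i$-th marginal is carried by the generic points of $\eta_i$. So this marginal equals $\eta_i$, and $\int c_{r,H}\,d\lambda\le\int W_{r,H}\,dP^{\ot r}$. By invariance, $\int c_{r,H}\,d\lambda$ is the average appearing in the definition of $\beta_r$. This proves the first inequality.

Next, use (F3) to choose an optimal coupling of $(\eta_1,\dots,\eta_r)$ measurably. Integrate it with respect to $P^{\ot r}$, and average the result over the shifts $(S\times\dots\times S)^h$, $1\le h\le H$. We obtain a coupling $\lambda^H$ of $r$ copies of $\kappa$ with
\[
\frac1{r(r-1)}\sum_{i\ne j}\int x^i(0)\ov{x^j(0)}\,d\lambda^H=\int W_{r,H}\,dP^{\ot r}.
\]
The copies of $\ci_S$ are independent under $\lambda^H$, because each $\eta_i$ is trivial on $\ci_S$. Every limit point of $(\lambda^H)$ is invariant, so it lies in $\Lambda_r$. Hence $\limsup_H\beta_{r,H}(\kappa)\le\beta_r(\kappa)$.

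Finally, $c_{r+1,H}$ is the average of $c_{r,H}$ over the $r$-element sets of coordinates. This gives the last claim.
\end{proof}

Now put
\[
M_{r,H,L}(x^1,\dots,x^r):=\max_{\sigma_1,\dots,\sigma_r\in\Sym(L)}\frac1L\sum_{l\le L}c_{r,H}\big(S^{\sigma_1(l)}x^1,\dots,S^{\sigma_r(l)}x^r\big).
\]
For any probability measure $\kappa$ on $\Omega$, let
\[
b_{r,H,L}(\kappa):=\int M_{r,H,L}\,d\kappa^{\ot r}-\Big|\int\pi_0\,d\kappa\Big|^2 .
\]
This is a continuous function of $\kappa$, and $B_r(N,H,L)=b_{r,H,L}(\kappa_N)$.

\begin{Lemma}\label{l:L}
If $\kappa$ is invariant, then $b_{r,H,L}(\kappa)\le\beta_{r,H}(\kappa)$ for all $L$, and $\lim_Lb_{r,H,L}(\kappa)=\beta_{r,H}(\kappa)$.
\end{Lemma}
\begin{proof}
Let $e_L(x):=\frac1L\sum_{l\le L}\delta_{S^lx}$. Any $r$ permutations define a coupling of $e_L(x^1),\dots,e_L(x^r)$, so
\[
M_{r,H,L}(x^1,\dots,x^r)\le W_{r,H}\big(e_L(x^1),\dots,e_L(x^r)\big).
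\]
For invariant $\eta$ we have $\int e_L(x)\,d\eta(x)=\eta$. Jensen's inequality thus gives
\[
\int M_{r,H,L}\,d(\eta_1\ot\dots\ot\eta_r)\le W_{r,H}(\eta_1,\dots,\eta_r).
\]
Integrating with respect to $P^{\ot r}$ proves the first claim.

By the ergodic theorem and Fatou's lemma, it remains to prove that
\[
\liminf_LM_{r,H,L}(x^1,\dots,x^r)\ge W_{r,H}(\eta_1,\dots,\eta_r)
\]
whenever $e_L(x^i)\to\eta_i$ for all $i$. Fix an optimal coupling $\lambda$ and $\vep>0$. Partition $\Omega$ into finitely many cells whose boundaries are null for all $\eta_i$, so that $c_{r,H}$ oscillates by less than $\vep$ on each product $C=C_1\times\dots\times C_r$ of cells.

For each such $C$, choose $\lfloor(1-\vep)L\lambda(C)\rfloor$ tuples $(l_1,\dots,l_r)\in\{1,\dots,L\}^r$ with $S^{l_i}x^i\in C_i$, never using an index twice in the same coordinate. In coordinate $i$, this requires at most $(1-\vep)L\eta_i(C_i)$ visits to the cell $C_i$ in total, and these are available for large $L$. Complete the chosen tuples arbitrarily to $r$ permutations. The resulting average is at least $\int c_{r,H}\,d\lambda-3\vep-o(1)$.
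\end{proof}

\subsection{Proof of Theorem~\ref{t:C}(i) and (ii)}
Let $\phi_{H,L}$ be either $b_{2,H,L}$ or $b_{H,H,L}$. For fixed $F$, the functions $\psi_K:=\min_{2\le H\le K}\phi_{H,F(H)}$ are continuous and decrease with $K$. Since $V(u)$ is the compact set of limit points of $(\kappa_N)$,
\[
\lim_K\limsup_N\psi_K(\kappa_N)=\lim_K\max_{\kappa\in V(u)}\psi_K(\kappa)=\max_{\kappa\in V(u)}\inf_{H\ge2}\phi_{H,F(H)}(\kappa).
\]
For fixed $\kappa$, the values $F(H)$ can be chosen separately for each $H$. Taking the supremum over $F$ therefore gives $\sup_{\kappa\in V(u)}\inf_{H\geq2}\sup_L\phi_{H,L}(\kappa)$. By Lemmas~\ref{l:L} and~\ref{l:H},
\begin{equation}\label{e:b}
b(u)=\sup_{\kappa\in V(u)}\beta_2(\kappa),\qquad b_\infty(u)=\sup_{\kappa\in V(u)}\inf_{H\ge2}\beta_{H,H}(\kappa).
\end{equation}
Theorem~\ref{t:A} and Lemma~\ref{l:H} give
\[
\alpha(\kappa)^2\le\beta_H(\kappa)\le\beta_{H,H}(\kappa)\le\beta_{r,H}(\kappa)\qquad(H\ge r).
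\]
Letting $H\to\infty$ and then $r\to\infty$, we find that $\inf_H\beta_{H,H}(\kappa)=\lim_H\beta_{H,H}(\kappa)=\alpha(\kappa)^2$. Also, $\alpha(\kappa)^2\le\beta_2(\kappa)\le\alpha(\kappa)$ by Theorem~\ref{t:A}. Now \eqref{e:b} and Proposition~\ref{p:cor} give (i) and (ii). \qed

\subsection{Proof of Theorem~\ref{t:C}(iii)}
Every invariant measure on $\{-1,1\}^{\Z}$ has a generic sequence, so it suffices to compare $\alpha(\kappa)$ with $\beta_2(\kappa)$. If $\kappa$ is a Bernoulli measure of variance $s^2\in[0,1]$, the diagonal joining gives $\alpha(\kappa)=s$. Theorem~\ref{t:A} then forces $\beta_2(\kappa)=s^2$.

For the second bound, let $p$ be a large prime and $t:=\sqrt{(\log p)/p}$. Let $\kappa$ be the law of a $p$-periodic sequence $y$ whose period consists of independent uniform signs. We show that $\alpha(\kappa)=O(t)$ and $\beta_2(\kappa)\ge t/4$.

Consider a joining $\rho$ of $\kappa$ with an ergodic $(Z,\nu,R)$, and let $\|g\|_2\le1$. Since $\pi_0\circ S^p=\pi_0$, we may replace $g$ by its projection on the $R^p$-invariant functions. By ergodicity, $(g(R^iz))_i$ is then almost surely a shift of one fixed $p$-periodic sequence $a$, and $\frac1p\sum_{i\le p}|a(i)|^2\le1$. Hoeffding's inequality and a union bound give
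\[
\Big|\int\pi_0\ot\ov g\,d\rho\Big|\le\E\max_{j\le p}\Big|\frac1p\sum_{i\le p}y(i+j)\ov{a(i)}\Big|=O(t).
\]

Next, let $y'$ be an independent copy of $y$ and $X_j:=\frac1p\sum_{i\le p}y(i)y'(i+j)$ for $1\le j\le p$. Choose $j$ maximizing $X_j$, and choose $i$ uniformly modulo $p$. The law of $(S^iy,S^{i+j}y')$ belongs to $\Lambda_2$, so $\beta_2(\kappa)\ge\E\max_jX_j$.

For $j\ne j'$, the map sending $(y,y')$ to the pair of vectors $(y(i)y'(i+j))_i$ and $(y(i)y'(i+j'))_i$ is an endomorphism of $\{-1,1\}^{2p}$. Its kernel has two elements because $p$ is prime. Hence
\[
\mathbb P(X_j\ge t,\ X_{j'}\ge t)\le2q^2,\qquad q:=\mathbb P(X_1\ge t)=p^{-1/2+o(1)} .
\]
Since $pq\ge1$, the second moment method gives $\mathbb P(\max_jX_j\ge t)\ge1/3$. Thus $\beta_2(\kappa)\ge t/3-\E|X_1|\ge t/3-p^{-1/2}\ge t/4$. \qed

\section{There is no Borel criterion}\label{s:D}
We prove Theorem~\ref{t:D}. The construction follows the classical scheme of Hurewicz, see \cite[Sections 21 and 27]{Ke}. A \emph{tree} is a non-empty set of finite words over $\N$ closed under taking prefixes. It is \emph{well-founded} if it has no infinite branch. The well-founded trees form a complete coanalytic set, which is therefore not Borel \cite{Ke}.

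\subsection{Two dense sets of measures}
Let $M_0$ be the compact set of invariant measures on $\{-1,1\}^{\Z}$ with $\int\pi_0\,d\kappa=0$. Call $\kappa\in M_0$ \emph{good} if $\alpha(\kappa)=0$ and $\E_\kappa[\pi_0\,|\,\ci_S]=0$.

\begin{Lemma}\label{l:dense}
The good measures form a dense convex subset of $M_0$. The ergodic measures of zero entropy form a dense $G_\delta$ subset of $M_0$, on which $\alpha=1$.
\end{Lemma}
\begin{proof}
Measures on periodic orbits are dense among all invariant measures \cite{DGS}. If the mean of a word is small, appending a small proportion of symbols to a high power of it makes the mean zero. So periodic measures are dense in $M_0$. Ergodicity and zero entropy are $G_\delta$ conditions \cite{DGS}, and the diagonal joining gives $\alpha(\kappa)=1$ for ergodic $\kappa\in M_0$. This proves the second statement.

Let $y$ be a $p$-periodic sign sequence of mean zero, and put $\psi(t):=y(\lfloor pt\rfloor)$ on $\T$. Consider the law of $(\psi(t+n\theta))_{n\in\Z}$, where $t$ is uniform on $\T$ and $\theta$ is independent and uniform on $[1/p,1/p+\delta]$. As $\delta\to0$, this law converges to the periodic measure of $y$. Almost all its ergodic components have mean zero. It is a factor of $(\theta,t)\mapsto(\theta,t+\theta)$, whose ergodic components are disjoint for almost every pair. So it is disjoint from $\Erg$ by \cite[Theorem A]{GLR}, and it is good.

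Finally, let $\kappa=s\kappa_1+(1-s)\kappa_2$ with $\kappa_1,\kappa_2$ good. Almost all ergodic components of $\kappa$ have mean zero. Let $\rho$ be a joining of $\kappa$ with an ergodic system. The density $\phi:=s\,d\kappa_1/d\kappa$ is invariant. Lemma~\ref{l:local} applies to $\phi\rho$ with $\mu=\kappa_1$, and to $(1-\phi)\rho$ with $\mu=\kappa_2$. Hence $\alpha(\kappa)=0$.
\end{proof}

\subsection{A tree of measures}
Write the $G_\delta$ set of Lemma~\ref{l:dense} as $\bigcap_{n\ge0}U_n$, with $U_n$ open and dense in $M_0$. By induction on the length $|s|$ of a word $s$, choose good measures $m_s$ and open sets $O_s\ni m_s$ such that $O_\emptyset=M_0$ and
\[
\ov{O_{sj}}\subset O_s\cap U_{|s|}\cap\{\kappa:\ d(\kappa,m_s)<2^{-|s|-j}\}\qquad(j\in\N).
\]
Here $d$ metrizes the weak$^*$ topology. For $x\in\N^{\N}$, the sets $\ov{O_{x|n}}$ shrink to a single measure $m_x\in\bigcap_nU_n$. We claim that for every tree $\tau$,
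\begin{equation}\label{e:K}
K_\tau:=\ov{\{m_s:s\in\tau\}}=\{m_s:s\in\tau\}\cup\{m_x:x\text{ is a branch of }\tau\}.
\end{equation}
The inclusion $\supset$ is clear. Conversely, let $m_{s_k}\to\kappa$ with $s_k\in\tau$. Suppose that all $s_k$ extend a word $s\in\tau$, as they do for $s=\emptyset$. After passing to a subsequence, there are three cases: $s_k=s$ for all $k$; the letter following $s$ in $s_k$ tends to infinity; or this letter is a constant $j$. In the first two cases $\kappa=m_s$. In the third, repeat the argument with $sj$. If this never stops, we obtain a branch $x$ with $\kappa\in\ov{O_{x|n}}$ for all $n$, so $\kappa=m_x$.

\subsection{The reduction}
Let $s_1,s_2,\dots$ list all finite words over $\N$, each infinitely often. Let $y_{s,j}$ be a periodic sign sequence whose measure is within $1/j$ of $m_s$. Let $\ell_j$ bound the periods of $y_{s_j,j}$ and $y_{\emptyset,j}$. Put $N_0=0$ and choose $N_j>\max(N_{j-1}^j,\,j\ell_j,\,j\ell_{j+1})$.

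Given $\tau$, let $t_j:=s_j$ if $s_j\in\tau$, and $t_j:=\emptyset$ otherwise. Define
\[
u_\tau(n):=y_{t_j,j}(n)\qquad(N_{j-1}<n\le N_j).
\]
Each value depends on whether a single word belongs to $\tau$, so $\tau\mapsto u_\tau$ is continuous.

Let $N_{j-1}<N\le N_j$ with $j\to\infty$. For both kinds of averages, $[1,N_{j-2}]$ has negligible weight in $[1,N]$, and so do incomplete periods. Hence $\kappa_N$ is within $o(1)$ of a convex combination of $m_{t_{j-1}}$ and $m_{t_j}$. Likewise, $\kappa_{N_j}$ is within $o(1)$ of $m_{t_j}$. Therefore
\[
K_\tau\subset V(u_\tau)\subset\{s\kappa+(1-s)\kappa':\ \kappa,\kappa'\in K_\tau,\ 0\le s\le1\}.
\]
If $\tau$ is well-founded, all these measures are good by \eqref{e:K} and Lemma~\ref{l:dense}. Then $\cor(u_\tau)=0$ by Proposition~\ref{p:cor}. If $\tau$ has a branch $x$, then $m_x\in V(u_\tau)$ and $\cor(u_\tau)=1$.

Theorem~\ref{t:C}(ii) describes $\UE^\perp$ by a Borel condition preceded by ``for all $F$'', so this set is coanalytic. The reduction shows that it is complete. If a Borel set contained $\UE^\perp\cap\{-1,1\}^{\N}$ and no sequence with $\cor(u)=1$, its preimage would be the set of well-founded trees, which is not Borel. \qed

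\begin{Remark}
By \eqref{e:K}, every $\kappa\in V(u_\tau)$ satisfies $\E_\kappa[\pi_0\,|\,\ci_S]=0$. So Theorem~\ref{t:D} persists under the assumption $\|u\|_{u^1}=0$ used in \cite{GLR}. Moreover, $m_x$ has zero entropy. By \cite[Proposition 6.8]{GLR}, if $\tau$ has a branch then $u_\tau$ correlates with a uniquely ergodic system of zero entropy. Thus the sequences orthogonal to all such systems do not form a Borel set either.
\end{Remark}

\section{Multipliers}\label{s:E}
We prove Corollary~\ref{t:E}. The set $\UE^\perp$ is a linear space which contains the constants and is stable under conjugation and under shifts in both directions.

\subsection{Sufficiency}
Let $v$ be mean slowly varying. By linearity, assume that $0\le v\le1$. Let $u\in\UE^\perp$ take values in $\D$, and let $(Z,R)\in\UE$ and $z\in Z$. Every limit point of $\E_{n\le N}\,v(n)\delta_{(S^nu,R^nz)}$ is invariant. Its first marginal is bounded by some $\kappa\in V(u)$, and its second is a multiple of $\nu$. Proposition~\ref{p:cor} and Lemma~\ref{l:local} give $uv\in\UE^\perp$.

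\subsection{Necessity}
Let $v$ be a multiplier, with $|v|\le1/2$. Its shift is also a multiplier, hence so is $d(n):=v(n+1)-v(n)$. In particular, $d=d\cdot1\in\UE^\perp$. We claim that $((-1)^nd(n))\in\UE^\perp$.

Let $(Z,R)\in\UE$, $z\in Z$ and $g\in C(Z)$. Let $\rho$ be a limit point of $\E_{n\le N}\,\delta_{(S^nd,\,R^nz,\,n\bmod2)}$. Its marginal $\kappa$ on $\Omega$ lies in $V(d)$, so $\alpha(\kappa)=0$. Its marginal on $Z\times\Z/2\Z$ is absolutely continuous with respect to the product of $\nu$ and the uniform measure. This product has at most two ergodic components $\nu_i$. Restricting $\rho$ to the corresponding invariant sets, write $\rho=\sum_i\rho_i$. For $G(z,j):=(-1)^jg(z)$, Lemma~\ref{l:local} gives
\[
\int\pi_0\ot\ov G\,d\rho_i=\int\ov G\,d\nu_i\cdot\int\pi_0\,d\rho_i .
\]
The sums of $d$ over intervals are bounded by $1$, so $|\sum_{h\le H}\pi_0\circ S^h|\le1$ holds $\kappa$-a.e.\ for all $H$. As $\rho_i$ is invariant, $\int\pi_0\,d\rho_i=0$. This proves the claim.

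Now conjugate and multiply by the multiplier $d$ to get $((-1)^n|d(n)|^2)\in\UE^\perp$. Testing against the periodic sequence $(-1)^n$ yields $\E_{n\le N}|d(n)|^2\to0$. So $v$ is mean slowly varying. \qed

\section{Characteristic classes}\label{s:B}
We prove Theorem~\ref{t:B}. We may assume that $T$ is a homeomorphism of a compact metric space $X$.

\subsection{Sufficiency}
Let $(Z,\nu,R)\in\cf$ be ergodic and $\rho\in J(\mu,\nu)$. Disintegrating over $\ci_T$ gives $\rho=\int\rho_\eta\,dP(\eta)$, where $\rho_\eta\in J(\eta,\nu)$ by ergodicity. Let $f\in C(X)$ satisfy $\int f\,d\mu=0$, and put $g_\eta:=\E_{\rho_\eta}[f\,|\,Z]$. Then $\E_\rho[f\,|\,Z]=\int g_\eta\,dP(\eta)$.

By (F4), $g_\eta=\E_{\rho_\eta}[f_\eta\,|\,Z]$ with $f_\eta:=\E_\eta[f\,|\,\af(\eta)]$. So $\langle g_\eta,g_{\eta'}\rangle$ is the integral of $f_\eta\ot\ov{f_{\eta'}}$ against the relative product of $\rho_\eta$ and $\rho_{\eta'}$ over $Z$. By assumption, this equals $\int f\,d\eta\cdot\ov{\int f\,d\eta'}$ for almost all pairs. Integrating, we get $\|\E_\rho[f\,|\,Z]\|_2^2=0$. Hence $\rho=\mu\ot\nu$.

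\subsection{Necessity}
The map $\eta\mapsto\af(\eta)$ need not be measurable. We avoid it by constructing one ergodic system which captures everything that two random components have in common.

For an ergodic measure $\eta$ and a sequence $\xi=(\eta_1,\eta_2,\dots)$ of ergodic measures, let $\mathcal H(\eta,\xi)\subset L^2(\eta)$ be the closed span of the functions
\[
\E_\lambda[g(x')\,|\,x],\qquad\lambda\in J(\eta,\eta_i),\quad i\ge1,\quad g\in C(X).
\]
For $f\in C(X)$, let $d_f(\eta,\xi)$ be the distance from $f$ to $\mathcal H(\eta,\xi)$. The squared norm of $f-\sum_{k\le n}\E_{\lambda_k}[g_k(x')\,|\,x]$ in $L^2(\eta)$ equals
\[
\sup_{\phi\in C(X)}\Big(2\re\int f\ov\phi\,d\eta-2\re\sum_{k\le n}\int\ov\phi\ot g_k\,d\lambda_k-\int|\phi|^2d\eta\Big).
\]
This is a lower semicontinuous function of $\eta$, the $\lambda_k$ and the $g_k$. So the sets $\{d_f<t\}$ are analytic, and $d_f$ is universally measurable.

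Let $\eta,\eta',\eta_1,\eta_2,\dots$ be independent with law $P$, and let $\eta'\xi:=(\eta',\eta_1,\eta_2,\dots)$. We have $d_f(\eta,\eta'\xi)\le d_f(\eta,\xi)$, and both sides have the same distribution. So they are almost surely equal, simultaneously for all $f$ in a countable dense subset of $C(X)$. The two spaces being nested, we obtain
\begin{equation}\label{e:H}
\mathcal H(\eta,\eta'\xi)=\mathcal H(\eta,\xi)\quad\text{almost surely}.
\end{equation}
By Fubini's theorem, fix $\xi$ such that \eqref{e:H} holds for $P\ot P$-a.a.\ $(\eta,\eta')$. Let $\nu$ be an ergodic joining of $\eta_1,\eta_2,\dots$; almost any ergodic component of their product will do.

Assume now that $T\perp\cf\cap\Erg$. The system $\af(\nu)$ is ergodic and lies in $\cf$. By (F5), $\eta\perp\af(\nu)$ for $P$-a.a.\ $\eta$. For such $\eta$ we have $\af(\eta)\perp\af(\nu)$, and (F4) improves this to $\af(\eta)\perp\nu$. So $\af(\eta)$ is disjoint from every $\eta_i$, which means that $L^2_0(\af(\eta))$ is orthogonal to $\mathcal H(\eta,\xi)$.

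By \eqref{e:H}, for almost all $(\eta,\eta')$ the space $L^2_0(\af(\eta))$ is also orthogonal to $\E_\lambda[g(x')\,|\,x]$ for all $\lambda\in J(\eta,\eta')$ and $g\in C(X)$. Every joining of the factor $\af(\eta)$ with $\eta'$ lifts to such a $\lambda$. Hence $\af(\eta)\perp\eta'$, and in particular $\af(\eta)\perp\af(\eta')$. \qed

\end{document}
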